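\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{rems}[lemma]{Remarks}
\newtheorem{qn}[lemma]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Infinite rank with restricted ramification]{Elliptic curves of infinite rank over extensions of a function field with restricted ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 14H30, 14J27}

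\begin{abstract}
Let $E$ be a non-isotrivial elliptic curve over the function field of a complex curve. We show that $E$ has infinite rank over an extension ramified at only finitely many places. The extension is pro-$2$ once the points of order $2$ are rational. Thus the finite generation theorem known for abelian towers does not extend to pro-nilpotent towers, even for the line minus three points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Mordell--Weil groups in towers}
Let $k$ be an algebraically closed field of characteristic $0$, let $K$ be the function field of a curve over $k$, and let $E$ be a non-isotrivial elliptic curve over $K$. By the Lang--N\'eron theorem, $E(L)$ is finitely generated for every finite extension $L/K$. It is easy to increase the rank by choosing abscissae and adjoining the corresponding ordinates, but in general each new point brings new ramified places. The problem is to understand what happens when the branch locus is fixed.

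Stiller \cite{St} and Fastenberg \cite{Fa} proved that the rank is bounded in the Kummer tower $\C(t^{1/n})$ for special classes of curves. Silverman \cite{Si2} studied unramified abelian towers. Ellenberg \cite{El} gave upper bounds for non-abelian covers, and asked whether the rank is bounded when the Galois group is a $p$-adic Lie group. The abelian case was settled recently in \cite{MW}: the group of points of $E$ is finitely generated over the maximal unramified abelian extension of $K$ and, when $K=\C(t)$, over the whole Kummer tower.

These results leave open whether any hypothesis on the Galois group is needed. We know of no earlier example, in characteristic $0$, of a non-isotrivial elliptic curve whose rank is unbounded in a tower with finite branch locus. We show here that every non-isotrivial elliptic curve admits such a tower. We use the following notation:
\begin{itemize}
\item If $S$ is a finite set of places of $K$, then $K_S$ is the maximal extension of $K$ unramified outside $S$, inside an algebraic closure $\bar K$.
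\item $K_S(p)$ is the maximal Galois pro-$p$ subextension of $K_S/K$. For a finite extension $K'/K$, we define $K'_S(p)$ using the places above $S$.
\item $\rk M=\dim_\Q M\otimes\Q$ for an abelian group $M$.
\end{itemize}

\begin{Th}\label{t1}
a) Let $K=k(t)$ and $S=\{0,1,-1,\infty\}$, and let $E$ be the Legendre curve
\[y^2=x(x-1)(x-t).\]
Then $E(K_S(2))$ has infinite rank. More precisely, $K_S(2)$ contains finite Galois extensions $L_3\subset L_4\subset\cdots$ of $K$ such that
\[\rk E(L_n)\ \ge\ 4^{n-2}\ \ge\ \tfrac14\log_2[L_n:K].\]
Their union is a compositum of quadratic extensions of a $2$-adic Lie extension of $K$.\\
b) The non-isotrivial elliptic curve
\[y^2=x^3+2\lambda x^2+\lambda x\]
over $k(\lambda)$ has good reduction outside $\{0,1,\infty\}$. It has infinite rank over the maximal pro-$2$ extension of $k(\lambda)$ unramified outside $\{0,1,\infty\}$.
\end{Th}

The place $-1$ cannot be removed in a). Indeed, over a finite cover unramified outside $\{0,1,\infty\}$ the Legendre curve defines an elliptic modular surface, whose group of sections is finite by Shioda \cite[Th. 5.1]{Sh}. In b), three is the least possible number of branch points, since a cover of the line with two branch points belongs to the Kummer tower.

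\begin{Cor}\label{c2}
Let $E$ be any non-isotrivial elliptic curve over a function field $K$ as above. Let $S$ consist of the places of bad reduction of $E$ and the zeros of $j(E)-1728$, and put $K'=K(E[2])$. Then $E$ has infinite rank over $K'_S(2)$, hence over $K_S$.
\end{Cor}

The same phenomenon occurs in higher dimension and at every prime.

\begin{Th}\label{t3}
Let $Y$ be a smooth, projective, geometrically connected curve over $K$, and let $f:Y\to\P^1$ be a finite morphism with four geometric branch points, whose cross-ratio is not in $k$. Let $A\ne0$ be a quotient of the Jacobian of $Y$.\\
a) There is a finite set $S$ such that $A(K_S)$ has infinite rank.\\
b) Suppose that $f$ is geometrically Galois and that its group is a $p$-group. Then there are a finite extension $K'/K$ and a finite set $S$ such that $A(K'_S(p))$ has infinite rank.
\end{Th}

We do not answer Ellenberg's question for $p$-adic Lie towers. What Theorem \ref{t1} shows is that the answer becomes negative if one allows an additional abelian layer of exponent $2$.

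\subsection{The method}\label{s:method}
We compare two elliptic curves over $K=k(t)$ which cover the same $x$-line:
\begin{equation}\label{eq:EF}
E:\ y^2=x(x-1)(x-t),\qquad F:\ w^2=x(x-1)(x-t^2).
\end{equation}
All four branch points of $E$ are abscissae of torsion points of $F$. For a nonzero point $T\in F(\bar K)$, put
\[u_T=x(T)\,(x(T)-1)\,(x(T)-t),\qquad P_T=(x(T),\sqrt{u_T})\in E(\bar K),\]
with either choice of square root. When $T$ is torsion of large order, $u_T$ is a modular unit, so $P_T$ produces no ramification away from the cusps. For $N=2^n$ with $n\ge3$, let
\[\Sigma_N=\{T\in F(\bar K)\mid (N/2)T=(t^2,0)\}.\]

\begin{Th}\label{t4}
Let $S=\{0,1,-1,\infty\}$.\\
a) For $T\in\Sigma_N$, the point $P_T$ belongs to $E(K_S(2))$.\\
b) The points $P_T$, for $T\in\Sigma_N$, generate a group of rank at least $N^2/16$.
\end{Th}

To prove b), we show that the $u_T$ represent at least $N^2/16$ square classes of $K(F[N])$, by computing the parity of their valuations at the places above $t=0$. Points belonging to different square classes lie in different Galois eigenspaces.

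\begin{rems}
1) The idea of using torsion abscissae of one elliptic curve as branch points of another comes from the work of Bogomolov--Tschinkel \cite{BT} and Poonen \cite{Po} on unramified correspondences. The units that appear are the classical Weierstrass units \cite{KL}.\\
2) In odd characteristic, the Legendre curve already has unbounded rank in the Kummer tower, by explicit points of Ulmer \cite{U}. Over number fields, Harris \cite{H} obtained unbounded rank in certain $p$-adic Lie towers from modular curves.
\end{rems}

\subsection*{Contents of this paper}
Section \ref{s2} contains the proof of Theorem \ref{t4}, which uses only good reduction and the Tate curve. Theorem \ref{t1} and Corollary \ref{c2} are deduced from it in Section \ref{s3}. In Section \ref{s4} we prove Theorem \ref{t3}, replacing the computation of valuations by the Mordell--Lang theorem; this argument also applies to number fields. In Section \ref{s5} we check that the fields $K_S$ are not ample, and ask two questions.

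\section{Proof of Theorem \ref{t4}}\label{s2}

We keep the notation of \S\ref{s:method} and write $K_N=K(F[N])$.

\subsection{Ramification}
The equation of $F$ in \eqref{eq:EF} has
\[\Delta=16\,t^4(t^2-1)^2,\qquad c_4=16\,(t^4-t^2+1).\]
It therefore has good reduction outside $S$. At $t=0,1,-1$ it is minimal, with multiplicative reduction of types $I_4,I_2,I_2$ respectively.

The points of order $2$ of $F$ are $K$-rational, and $k$ contains all roots of unity. Hence
\begin{equation}\label{eq:gal}
\Gal(K_N/K)\subset\ker\bigl(\SL_2(\Z/N)\to\SL_2(\Z/2)\bigr),
\end{equation}
and the group on the right has order $2^{3(n-1)}$. It follows that $K_N\subset K_S(2)$.

\begin{lemma}\label{l:unit}
If $T\in\Sigma_N$, then $u_T$ is a unit at every place of $K_N$ not lying above $S$.
\end{lemma}

\begin{proof}
The duplication formula on $F$ reads
\[x(2Q)=\frac{(x(Q)^2-t^2)^2}{4\,w(Q)^2}.\]
So the two points of abscissa $t$ are halves of $(0,0)$ and have order $4$. Thus $\infty,0,1,t$ are abscissae of points of $F[4]$. At a place of good reduction, the reduction map is injective on $F[N]$. Since $T$ has order $N\ge8$, its reduction is not killed by $4$. Hence $x(T)$ does not reduce to any of $\infty,0,1,t$.
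\end{proof}

By the lemma, $K_N(\sqrt{u_T}:T\in\Sigma_N)$ is unramified outside $S$. This field is Galois over $K$ because $\Sigma_N$ is Galois-stable, and its degree is a power of $2$. This proves Theorem \ref{t4} a).

\subsection{Coordinates on the torsion of $F$}\label{s:coord}
For each $c\in\{0,1,-1\}$, fix a $K$-embedding of $\bar K$ in an algebraic closure $\Omega_c$ of $k((t-c))$. Let $v_c$ be the valuation of $\Omega_c$ with $v_c(t-c)=1$. Let $\tau_c\in\Gal(\bar K/K)$ be the restriction of a topological generator of the Galois group of $\Omega_c$ over $k((t-c))$.

Tate's uniformisation \cite[Ch. V, \S\S3--5]{Si1} gives a Galois-equivariant isomorphism
\[F(\Omega_c)\simeq\Omega_c^*/q_c^{\Z},\qquad v_0(q_0)=4,\quad v_{\pm1}(q_{\pm1})=2.\]
Let $\Lambda$ be the $2$-adic Tate module of $F$. The roots of unity define a direct summand $M_c\subset\Lambda$ of rank one, and
\begin{equation}\label{eq:tau}
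\tau_c=1+v_c(q_c)\,\nu_c\ \text{ on }\Lambda,\qquad\text{where }\ \ker\nu_c=\operatorname{im}\nu_c=M_c.
\end{equation}

The image of $M_c$ in $\Lambda/2\Lambda=F[2]$ is generated by the point of order $2$ with nonsingular reduction. This point is $(1,0)$ for $c=0$, and $(0,0)$ for $c=\pm1$. In particular,
\begin{equation}\label{eq:M}
\Lambda=M_0\oplus M_1,\qquad M_{-1}+2\Lambda=M_1+2\Lambda.
\end{equation}

The map $z\mapsto v_0(z)/4$ induces a homomorphism $\gamma:F(\bar K)\to\Q/\Z$. On $F[2^\infty]=\Lambda\otimes\Q_2/\Z_2$, it comes from a surjective linear form $\Lambda\to\Z_2$ with kernel $M_0$. Let $e_1$ be the generator of $M_1$ on which this form takes the value $1$. Let $e_0$ be the generator of $M_0$ such that $\nu_1(e_0)=e_1$. For $a,b\in\Z/N$, put
\[T(a,b)=(ae_1+be_0)/N\in F[N].\]
Then
\begin{equation}\label{eq:coord}
\gamma(T(a,b))=a/N,\qquad \tau_1T(a,b)=T(a+2b,b).
\end{equation}
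Since $(t^2,0)=(0,0)+(1,0)$, the set $\Sigma_N$ consists of the points $T(a,b)$ with $a$ and $b$ odd.

\begin{lemma}\label{l:inf}
For $T\in\Sigma_N$, the point $P_T$ has infinite order.
\end{lemma}

\begin{proof}
Write $T=T(a,b)$. Since $b$ is odd, \eqref{eq:tau} and \eqref{eq:M} show that $\nu_{-1}T$ has order $N$. Therefore $\tau_{-1}T-T=2\nu_{-1}T\ne0$. We cannot have $\tau_{-1}T=-T$ either, since this would give $4T=(\tau_{-1}-1)^2T=0$. Hence $\tau_{-1}$ does not fix $x(T)=x(P_T)$.

On the other hand, $E$ has good reduction at $t=-1$, and the residue characteristic is $0$. So $\tau_{-1}$ fixes every torsion point of $E$.
\end{proof}

\subsection{Valuations above $t=0$}
Write $v=v_0$ and $q=q_0$. The completion of $K_N$ at $v$ is $k((t))(q^{1/N})$, so $v(K_N^*)=(4/N)\Z$. For $j\in\Z/N$, let $|j|$ be the least absolute value of a representative of $j$.

\begin{lemma}\label{l:val}
Let $T=T(a,b)\in\Sigma_N$. The integer $(N/4)\,v(u_T)$ is even if and only if $|a|<N/4$.
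\end{lemma}

\begin{proof}
The abscissa on the Tate curve is
\[X(z)=\sum_{m\in\Z}\frac{q^mz}{(1-q^mz)^2}-2\sum_{m\ge1}\frac{mq^m}{1-q^m}.\]
As $v(q)=4$, this series shows that $v(X(z))=v(z)$ if $0<v(z)<2$, and that $v(X(z))\ge2$ if $v(z)=2$.

The Tate equation and the equation of $F$ are both minimal, so $x=\alpha X+\beta$ with $v(\alpha)=0$. The point $(0,0)$ has order $2$ and singular reduction, so it corresponds to a square root of $q$. Evaluating at this point gives $v(\beta)\ge2$.

Put $e=4|a|/N$. Since $a$ is odd and $8\mid N$, we have $0<e<2$ and $e\ne1$. By \eqref{eq:coord}, one of $\pm T$ is represented by an element $z$ with $v(z)=e$. Hence $v(x(T))=e$, and
\[v(u_T)=e+0+\min(e,1).\]
So $(N/4)\,v(u_T)$ equals $2|a|$ if $|a|<N/4$, and equals $|a|+N/4$ if $|a|>N/4$. The second number is odd.
\end{proof}

\subsection{Square classes}
Let $\Sigma_N'$ be the set of points $T(a,b)$ such that $a$ is an odd class modulo $N$ and $b$ is an odd integer with $0<b<N/4$. It has $(N/2)(N/8)=N^2/16$ elements.

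\begin{lemma}\label{l:sq}
The elements $u_T$, for $T\in\Sigma'_N$, are pairwise distinct in $K_N^*/K_N^{*2}$.
\end{lemma}

\begin{proof}
Let $T=T(a,b)$ and $T'=T(a',b')$ belong to $\Sigma'_N$, and suppose that $u_T/u_{T'}$ is a square in $K_N$. Then so is its conjugate $u_{\tau_1^mT}/u_{\tau_1^mT'}$, for every $m\in\Z$. Put
\[I=\{j\in\Z/N\mid j\text{ odd},\ |j|<N/4\}.\]
By \eqref{eq:coord} and Lemma \ref{l:val},
\[a+2mb\in I\iff a'+2mb'\in I\qquad(m\in\Z).\]

Let $r=b'/b$ and $s=a'-ra$ in $\Z/N$. The map $j\mapsto rj+s$ sends $a+2mb$ to $a'+2mb'$. As $m$ varies, $a+2mb$ runs through all odd classes. Hence this map permutes $I$.

Let $\zeta=\exp(2\pi i/N)$. For odd $\rho$, summing a geometric progression gives
\[\sigma(\rho):=\sum_{j\in I}\zeta^{\rho j}=\frac{\sin(\pi\rho/2)}{\sin(2\pi\rho/N)}=\frac{\pm1}{\sin(2\pi\rho/N)}.\]
Since $rI+s=I$, we have
\begin{equation}\label{eq:sum}
\zeta^s\sigma(r)=\sigma(1).
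\end{equation}
Taking absolute values gives $|\sin(2\pi r/N)|=\sin(2\pi/N)$, so $r\equiv\pm1\pmod{N/2}$. Thus $b'\equiv\pm b\pmod{N/2}$. As $0<b,b'<N/4$, this forces $b'=b$ and $r=1$. Now \eqref{eq:sum} gives $\zeta^s=1$, so $s=0$ and $a'=a$.
\end{proof}

\subsection{Conclusion}
For $T\in\Sigma_N'$, the group $\Gal(\bar K/K_N)$ acts on $P_T$ through the Kummer character of $u_T$, which takes values in $\{\pm1\}$. By Lemma \ref{l:sq}, these characters are pairwise distinct. By Lemma \ref{l:inf}, each $P_T$ is nonzero in $E(\bar K)\otimes\Q$. Nonzero eigenvectors for distinct characters are linearly independent. This proves Theorem \ref{t4} b).\qed

\section{Proofs of Theorem \ref{t1} and Corollary \ref{c2}}\label{s3}

\subsection{The Legendre curve}
For $n\ge3$, let $L_n$ be the field generated over $K(F[2^n])$ by the $\sqrt{u_T}$, for $T\in\Sigma_{2^m}$ and $3\le m\le n$. It is Galois over $K$. By Theorem \ref{t4}, it is contained in $K_S(2)$ and $\rk E(L_n)\ge4^{n-2}$.

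The set $\Sigma_{2^m}$ has $4^{m-1}$ elements and is stable under $T\mapsto-T$, and $u_{-T}=u_T$. Together with \eqref{eq:gal}, this gives
\[\log_2[L_n:K]\le3(n-1)+\sum_{m=3}^n2\cdot4^{m-2}=3(n-1)+\tfrac83\,(4^{n-2}-1)\le4^{n-1}.\]
Finally, $\bigcup_n L_n$ is generated by square roots over $K(F[2^\infty])$, whose Galois group over $K$ is a closed subgroup of $\SL_2(\Z_2)$. This proves Theorem \ref{t1} a).

\subsection{Three branch points}
Embed $k(\lambda)$ in $K=k(t)$ by
\[\lambda=\frac{(t+1)^2}{4t},\qquad\text{so that}\quad\lambda-1=\frac{(t-1)^2}{4t}.\]
This quadratic extension is ramified only over $\lambda=0,1$, and the preimage of $\{0,1,\infty\}$ is $S=\{0,1,-1,\infty\}$. By its maximality, $K_S(2)$ is Galois over $k(\lambda)$. It is therefore a pro-$2$ extension of $k(\lambda)$ unramified outside $\{0,1,\infty\}$.

The cubic $x^3+2\lambda x^2+\lambda x$ has discriminant $4\lambda^3(\lambda-1)$, which gives the assertion on good reduction. Over $K$ it factors as
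\[x(x-d)(x-dt),\qquad d=-\frac{t+1}{2t}.\]
So the curve of Theorem \ref{t1} b) becomes isomorphic to the Legendre curve over $K(\sqrt d)$; in particular it is not isotrivial. Since $d$ is a unit outside $S$, we have $K(\sqrt d)\subset K_S(2)$. Thus b) follows from a).\qed

\subsection{An arbitrary elliptic curve}
We now use the notation of Corollary \ref{c2}. The extension $K'/K$ is unramified at the places of good reduction, so $K'_S(2)\subset K_S$. Over $K'$, the curve $E$ has an equation
\[y^2=x(x-d)(x-dt)\]
with $d,t\in K'$. Here $t\notin k$, because $E$ is not isotrivial.

Let $v$ be a place of $K'$ not above $S$. Locally at $v$, the curve has an equation $y^2=g(x)$, where $g$ is a monic cubic whose roots are integral and have distinct reductions. Under a change of equation, all differences of roots are multiplied by the same square. Hence $v(d)$ is even, and $t$ and $t-1$ are units at $v$. The Legendre curve with parameter $-1$ has invariant $1728$, so $t+1$ is also a unit at $v$.

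Thus $v$ lies over a place of $k(t)$ different from $0,1,-1,\infty$. It follows that each compositum $K'(\sqrt d)\,L_n$ is a Galois $2$-extension of $K'$ unramified outside $S$. Over this field, $E$ is isomorphic to the Legendre curve, so it has rank at least $4^{n-2}$.\qed

\section{Covers with four branch points; proof of Theorem \ref{t3}}\label{s4}

\subsection{Covers branched over torsion abscissae}
We need the Mordell--Lang theorem for curves. It follows from work of Faltings and Raynaud; see \cite{McQ} for a more general statement.

\begin{thm}\label{t:ML}
Let $B$ be an abelian variety over an algebraically closed field of characteristic $0$, let $\Gamma$ be a group of points of $B$ of finite rank, and let $Z\subset B$ be an irreducible closed curve. If $Z\cap\Gamma$ is infinite, then $Z$ is a translate of an abelian subvariety.
\end{thm}

In the next proposition, $K$ is either a function field as before or a number field. In the second case, $S$ is understood to contain the archimedean places.

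\begin{prop}\label{p:main}
Let $p$ be a prime, let $F$ be an elliptic curve over $K$ with $F[p]\subset F(K)$, and let $x:F\to\P^1$ be the quotient by $\pm1$. Let $Y$ be a smooth, projective, geometrically connected curve over $K$, and let $f:Y\to\P^1$ be a finite morphism which is \'etale outside a finite set $D$. Assume that:
\begin{itemize}
\item[(i)] $D$ consists of images under $x$ of points of $F(K)$ of $p$-power order;
\item[(ii)] $x(F[2])$ is not contained in $D$.
\end{itemize}
Then there is a finite set $S$ such that every nonzero quotient $A$ of the Jacobian of $Y$ has infinite rank over $K_S$. If $f$ is Galois and its group is a $p$-group, the same holds over $K_S(p)$.
\end{prop}

\begin{proof}
Choose $S$ nonempty and large enough that the following hold over the ring $R$ of $S$-integers:
\begin{itemize}
\item $2p$ is invertible;
\item $F$ extends to an elliptic scheme whose quotient by $\pm1$ is $\P^1_R$, via $x$;
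\item $f$ extends to a finite \'etale cover of the complement $U$ of the closure of $D$ in $\P^1_R$.
\end{itemize}
Put $\Omega=K_S$ for the first assertion and $\Omega=K_S(p)$ for the second. Since $F[p]\subset F(K)$, we have $K(F[p^\infty])\subset\Omega$ in both cases.

Let $T\in F[p^\infty]$ with $x(T)\notin D$. Reduction at any place outside $S$ is injective on $F[p^\infty]$. By (i), $x(T)$ therefore defines a point of $U$ over the integral closure of $R$ in $K(T)$. So the fibre of $f$ over $x(T)$ is unramified outside $S$. In the second case this fibre is a torsor under a $p$-group, and $K_S(p)$ has no nontrivial Galois $p$-extension unramified outside $S$. In both cases we obtain
\begin{equation}\label{eq:fibre}
f^{-1}(x(T))\subset Y(\Omega).
\end{equation}

Let $\delta$ be a $K$-rational divisor of positive degree on $Y$. Composing $y\mapsto(\deg\delta)\,y-\delta$ with the quotient map gives a non-constant $K$-morphism $\iota:Y\to A$. The curve $Y\times_{\P^1}F$ is geometrically irreducible: by (ii), its normalisation is a ramified double cover of $Y$. Let $Z$ be its image in $A\times F$ under $\iota\times\mathrm{id}$. By \eqref{eq:fibre}, $Z$ contains infinitely many points of the group
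\[\Gamma=A(\Omega)\times F[p^\infty].\]

Suppose that $A(\Omega)$ has finite rank. By Theorem \ref{t:ML}, $Z$ is a translate of a one-dimensional abelian subvariety $H$ over $\bar K$. Now $Z$ maps onto $F$ and is stable under $(a,T)\mapsto(a,-T)$. Taking differences, we find $(0,2T)\in H$ for all $T\in F(\bar K)$. Hence $H=\{0\}\times F$, and the projection of $Z$ to $A$ is constant. This contradicts the fact that $\iota$ is non-constant.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
Both assertions allow us to replace $K$ by a finite extension. We may therefore assume that the branch points are $0,1,\infty,t$ with $t\in K-k$, and, in b), that $f$ is Galois over $K$. For the same reason, it is enough to find $F$ satisfying the hypotheses of Proposition \ref{p:main} over some finite extension of $K$.

For a), and for b) with $p=2$, take $p=2$ and the curve $F$ of \eqref{eq:EF}. Condition (i) was checked in the proof of Lemma \ref{l:unit}. Condition (ii) holds because $t^2\notin\{0,1,\infty,t\}$.

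Now let $p$ be odd. On the modular curve $Y_1(p^2)$ over $k$, which classifies elliptic curves with a point $Q$ of order $p^2$, consider the function
\[\rho=\frac{x(2Q)-x(3Q)}{x(Q)-x(3Q)}.\]
It does not depend on the choice of Weierstrass equation. Evaluate it on the Tate curve with $Q=q^{1/p^2}$. Since $3<p^2/2$, the series $X(z)$ shows that $x(jQ)$ has $q$-order $j/p^2$ for $j=1,2,3$. So $\rho$ has $q$-order $1/p^2$, and is not constant.

As $t$ is transcendental over $k$, the equation $\rho=t$ has a solution $(F,Q)$ over a finite extension of $K$. After an affine change of the coordinate $x$, the points $3Q,Q,O,2Q$ have abscissae $0,1,\infty,t$. This gives (i). None of these points has order $2$, which gives (ii).\qed

\begin{rems}
1) Part b) applies to $y^p=x(x-1)(x-t)^{p-1}$ for every prime $p$. This curve has genus $p-1$. At $t=0$ it degenerates to two rational curves meeting in $p$ points, so its Jacobian has totally multiplicative reduction there and has no isotrivial factor.\\
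2) Part a) applies to $y^2=g(x)(x-t)$ for every squarefree $g\in\bar\Q[x]$ of degree at least $2$. Indeed, Belyi's theorem \cite{Be} provides a non-constant $\beta\in\bar\Q(x)$ which is unramified outside $\{0,1,\infty\}$ and sends $\infty$ and the roots of $g$ into this set. The map $\beta\circ x$ is then \'etale outside $\{0,1,\infty,\beta(t)\}$, which is all that the proof uses.
\end{rems}

\begin{rem}
Let $E$ be an elliptic curve over a number field $K$. Over a finite extension, $E$ is isomorphic to a Legendre curve with $t\ne-1$, since the parameters $-1$ and $2$ give isomorphic curves. Apply Proposition \ref{p:main} to the pair \eqref{eq:EF}. We find that $E$ has infinite rank over $K'_S(2)$ for some finite extension $K'/K$ and some finite set $S$.
\end{rem}

\section{The fields $K_S$ are not ample}\label{s5}

We return to a function field $K/k$, of genus $g$. A field is called \emph{ample} if every smooth curve over it which has a rational point has infinitely many. Fehm and Petersen \cite{FP} proved that a nonzero abelian variety over an ample field of characteristic $0$ has infinite rank. The following observation shows that our results are not instances of theirs.

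\begin{prop}
For any finite set $S$, no field between $K$ and $K_S$ is ample.
\end{prop}

\begin{proof}
For $z\in\bar K^*$, choose a finite extension $L/K$ containing $z$. Let $h(z)$ be the degree of the polar divisor of $z$ on $L$, divided by $[L:K]$. This number does not depend on $L$, and $h(z/z')\le h(z)+h(z')$.

Put $c=\max(0,2g-2+|S|)$. If $L\subset K_S$ has genus $g_L$, the Riemann--Hurwitz formula gives $2g_L-2\le c\,[L:K]$. Let $(x,y)$ be a non-constant $L$-point of the genus $2$ curve $y^2=1+x^6$. It defines a morphism of curves of some degree $m$, and $2m\le2g_L-2$. The function $x$ has degree $2m$, so $h(x)\le c$. The same bound is trivial for $x\in k^*$.

Choose $z\in K$ with $h(z)>2c$, and consider the smooth curve
\[y_1^2=1+x^6,\qquad y_2^2=1+(zx)^6.\]
It contains the four points $(0,\pm1,\pm1)$. A $K_S$-point with $x\ne0$ would give $h(z)\le h(zx)+h(x)\le2c$. So these four are its only $K_S$-points.
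\end{proof}

The tower of Theorem \ref{t1} has unbounded ramification indices above $S$, and its Galois group has an open subgroup of $\SL_2(\Z_2)$ as a quotient.

\begin{qn}
Can a non-isotrivial elliptic curve over $K$ have unbounded rank in an everywhere unramified tower? Can this happen in a solvable tower of bounded derived length with finite branch locus?
\end{qn}

\begin{qn}
Does every nonzero abelian variety over $K$ have infinite rank over $K_S$ for some finite $S$? The construction of Section \ref{s4} does not answer this, because the auxiliary elliptic curve has only one modulus and cannot in general be adjusted to a fifth branch point.
\end{qn}

\end{document}
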